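\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{The stability of vortices in superconducting films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}_{\Omega}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newenvironment{pf}{\par\noindent{\em Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
We construct axially symmetric $n$-vortex solutions of the
three-dimensional Ginzburg--Landau equations in a slab, coupled to the
magnetic field in all of space, and study their linear stability. The
vortices with $n=\pm1$ are stable for every thickness and every coupling
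constant $\lambda$. For $\lambda\ge1$, and for almost every $\lambda<1$,
their only zero-modes come from symmetries. For each $|n|\ge2$ there is
$\lambda_n<1$ such that the $n$-vortex is unstable for all
$\lambda>\lambda_n$ and all thicknesses. Thus the planar stability
threshold $\lambda=1$ is not recovered even in the limit of thick films.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper settles the linear stability problem for a single vortex
crossing a superconducting film. The film occupies the slab
$\Omega=\R^2\times(-d,d)$, and vortices are critical points of the energy
\begin{equation}\label{energy}
 E(\psi,A)=\frac12\int_\Omega\Big\{|\nabla_A\psi|^2
 +\frac\lambda4(|\psi|^2-1)^2\Big\}+\frac12\int_{\R^3}|\curl A|^2
\end{equation}
of the fields $\psi:\Omega\to\C$ and $A:\R^3\to\R^3$. Here
$\nabla_A=\nabla-iA$, and $\lambda,d>0$. The Euler--Lagrange equations
are the Ginzburg--Landau equations
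\begin{equation}\label{GL}
 -\Delta_A\psi+\frac\lambda2(|\psi|^2-1)\psi=0\ \text{ in }\Omega,
 \qquad \curl\curl A=\one\im(\bar\psi\nabla_A\psi)\ \text{ in }\R^3,
\end{equation}
with $\nu\cdot\nabla_A\psi=0$ on $\partial\Omega$, where $\nu$ is the
outer normal.

The unit of length is the penetration depth, $B=\curl A$ is the magnetic
field, and $\lambda=2\kappa^2$, where $\kappa$ is the Ginzburg--Landau
parameter. The material is of type I if $\lambda<1$ and of type II if
$\lambda>1$. The flux of a vortex spreads out when it leaves the film.
Because of this {\em stray field}, a vortex depends on the transverse
coordinate, its currents are no longer screened exponentially, and its
profile is governed by partial differential equations.

The energy is invariant under the gauge transformations
$(\psi,A)\mapsto(e^{i\gamma}\psi,A+\nabla\gamma)$ and under the isometries
of the slab. In cylindrical coordinates $(r,\theta,z)$ we consider
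solutions of the form
\begin{equation}\label{ansatz}
 \psi=f(r,z)e^{in\theta},\qquad A=a(r,z)e_\theta ,
\end{equation}
with $f$ and $a$ even in $z$. For $n\ge1$ we show in
section~\ref{sec:vortex} that among the bounded solutions with
$0\le f\le1$ and $0\le a\le n/r$ there is a largest one, and that it has
finite energy. This is the {\em $n$-vortex}. The $(-n)$-vortex is
$(\bar\psi,-A)$, so the proofs need only treat $n\ge1$.

Let $Q$ be the second variation of $E$ at the $n$-vortex, on the space
\[
 X=\{(\xi,\alpha):\ \xi\in H^1(\Omega;\C),\ \
 \alpha,\curl\alpha\in L^2(\R^3;\R^3)\}.
\]
No symmetry is imposed on the perturbations. Gauge transformations and
horizontal translations generate a subspace $Z_{sym}\subset X$, described
in section~\ref{sec:lin}. We call the vortex {\em stable} if $Q\ge0$, and
{\em nondegenerate} if in addition $Q$ vanishes only on $Z_{sym}$. (There
can be no spectral gap, because the field is massless outside the film.)
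The {\em index} is the supremum of the dimensions of subspaces on which
$Q$ is negative definite.

\begin{thm}[Stability of the fundamental vortices]\label{thm:stab}
Let $n=\pm1$ and $d>0$.
\begin{enumerate}
\item The $n$-vortex is stable for every $\lambda>0$.
\item It is nondegenerate for every $\lambda\ge1$ and for almost every
$\lambda<1$. For any remaining $\lambda$, the null space of $Q$ is
spanned by $Z_{sym}$ and one axially symmetric mode.
\end{enumerate}
\end{thm}

\begin{thm}[Instability of higher-degree vortices]\label{thm:inst}
Let $|n|\ge2$. There are numbers $\lambda_n<1$ and $d_n(\lambda)>0$ such
that the $n$-vortex has index at least $2(|n|-1)$ in each of the following
cases:
\begin{enumerate}
\item $\lambda>\lambda_n$ and $d>0$ is arbitrary;
\item $\lambda>0$ is arbitrary and $d\le d_n(\lambda)$.
\end{enumerate}
\end{thm}

In particular, if $\lambda\ge1$ then, at every thickness, the $n$-vortex is
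stable exactly when $|n|=1$. We do not know whether exceptional values of
$\lambda$ actually occur in theorem~\ref{thm:stab}. We do not address the
uniqueness of solutions of the form (\ref{ansatz}), nor the case
$|n|\ge2$, $\lambda\le\lambda_n$, $d>d_n(\lambda)$.

The planar problem, which describes infinitely long straight vortex lines,
is well understood. Symmetric vortices exist in every degree \cite{BC}.
Gustafson and Sigal \cite{GS} proved a conjecture of Jaffe and Taubes
\cite{JT}: these vortices are stable if $|n|=1$ or $\lambda<1$, and
unstable if $|n|\ge2$ and $\lambda>1$. At $\lambda=1$ they all minimize the
energy in their degree \cite{Bo}. Murakami has recently proved uniqueness
of the planar profiles, and global minimality in degree one
\cite{Mu1,Mu2}. Theorem~\ref{thm:inst} shows that the planar criterion
fails in films, for an interval of couplings that does not shrink as
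$d\to\infty$. In that interval our destabilizing perturbations are
concentrated near the faces of the film.

Vortices in films were introduced by Tinkham \cite{T}, who argued that
thin type I films behave like type II materials, and by Pearl \cite{P},
who computed the stray field in the London approximation. The London
solution for arbitrary thickness is in \cite{CB}. Lasher \cite{L} compared
vortex lattices in films near the upper critical field, and
\cite{Br,PJP} contain numerical solutions of the Ginzburg--Landau
equations in films. The rigorous constructions of stable three-dimensional
vortices that we know of, such as \cite{JMS}, concern bounded samples in
the limit of large $\kappa$. We are not aware of an earlier stability or
instability theorem for an isolated vortex of (\ref{energy}) at given
$\lambda$ and $d$.

Several of our tools come from the planar theory. Fourier decomposition
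and positivity arguments were applied to non-magnetic vortices in
\cite{Mi,OS}. From \cite{GS} we take their use for the gauge-fixed magnetic
Hessian (the gauge is that of \cite{S}), the idea of varying $\lambda$ in
the symmetric block, and the planar forms of the inequality in
proposition~\ref{prop:profile} and of the test functions in
section~\ref{sec:inst}. These test functions originate in \cite{Bo}. The
bound (\ref{rep2}) is a convexity estimate of the type used in \cite{ABG}.
In a film there is a fifth field component, coupled to the phase of
$\psi$ both in the interior and on the faces. The main point is that this
coupling is given by the measure $-\partial_z(f^2\one)$, which is positive
for $z>0$. This preserves the Perron--Frobenius structure when $|n|=1$,
and it gives the stray field a destabilizing sign when $|n|\ge2$.

Section~\ref{sec:vortex} constructs the $n$-vortex and proves its
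monotonicity properties. Sections~\ref{sec:lin} and \ref{sec:block} reduce
$Q$ to a sequence of five-component forms. Theorem~\ref{thm:stab} is proved
in section~\ref{sec:stab}, and theorem~\ref{thm:inst} in
section~\ref{sec:inst}. The appendix contains an elementary inequality.

\section{The $n$-vortex}\label{sec:vortex}

Subscripts $r,z$ denote derivatives. Functions of $(r,z)$ are regarded as
functions on $\R^3$, and integrals are taken with respect to volume or
area in $\R^3$ unless a measure is shown. We set $H=\{z>0\}$,
$\Omega_+=\Omega\cap H$, $\Delta_k=\Delta-k^2/r^2$, and
\[
 b=\frac nr-a,\qquad \rho=f^2\one,\qquad
 p=b^2+\frac\lambda2(f^2-1),\qquad h=-\Big(b_r+\frac br\Big).
\]
Then $B=b_ze_r+he_z$, and off the axis the equations (\ref{GL}) read
\begin{equation}\label{prof}
 (-\Delta+p)f=0\ \text{ in }\Omega,\qquad f_z=0\ \text{ on }\partial\Omega,
 \qquad(-\Delta_1+\rho)b=0\ \text{ in }\R^3 .
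\end{equation}

\subsection{Positivity lemmas}

We use the following standard facts. The axis has zero capacity. Hence it
is removable for bounded solutions of equations with bounded coefficients,
and smooth functions with compact support off the axis are dense in the
$H^1$ spaces below. Solutions of Neumann problems in $\Omega$ extend to
$\R^3$ by repeated reflection, so their local estimates are independent
of $d$. Finally, if $w>0$ solves $(-\Delta+c)w=0$ off the axis and
$|c|\le C(1+r^{-2})$, then Harnack's inequality and the interior gradient
estimate \cite{GT} give
\begin{equation}\label{harnack}
 |\nabla w|\le C(1+r^{-1})\,w .
\end{equation}

\begin{lemma}\label{lem:mp}
Let $G$ be the intersection of $\R^3$, $H$, $\Omega$ or $\Omega_+$ with
$\{r_1<r<r_2\}$, where $0\le r_1<r_2\le\infty$. Let $c\ge s^2/r^2$, $s>0$,
be locally bounded off the axis. Suppose that $w$ is bounded below, and
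locally $H^1$ off the axis, with $(-\Delta+c)w\ge0$ weakly in $G$. Suppose
also that $w\ge0$ on each boundary cylinder of finite positive radius, and
that on each boundary plane either $w\ge0$ or $\partial_\nu w\ge0$.
Then $w\ge0$.
\end{lemma}
\begin{pf}
For $t>0$, $w+t(r^s+r^{-s})$ satisfies the same hypotheses. Its negative
part $w_-$ is bounded and supported in a set $\delta\le r\le1/\delta$, on
which $c\ge s^2\delta^2$. Testing with $e^{-2\epsilon|z|}w_-$ gives
$\int(c-\epsilon^2)e^{-2\epsilon|z|}w_-^2\le0$. Taking $\epsilon<s\delta$,
we get $w_-=0$. Now let $t\to0$.
\end{pf}

The next lemma is the ground state representation for cooperative systems.

\begin{lemma}\label{lem:gs}
Let
\[
 {\cal Q}(Y)=\sum_i\int\big(|\nabla Y_i|^2+c_iY_i^2\big)
 -2\sum_{i<j}\int Y_iY_j\,d\kappa_{ij},
\]
where the $\kappa_{ij}$ are nonnegative measures. Suppose that $P$ has
positive components, and that ${\cal Q}(P,Y)=\sum_i\int Y_i\,d\sigma_i$ for
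all compactly supported test vectors $Y$. Then for such $Y$, with
$y_i=Y_i/P_i$,
\begin{equation}\label{gs}
 {\cal Q}(Y)=\sum_i\int P_i^2|\nabla y_i|^2
 +\sum_{i<j}\int P_iP_j(y_i-y_j)^2d\kappa_{ij}
 +\sum_i\int\frac{Y_i^2}{P_i}\,d\sigma_i .
\end{equation}
\end{lemma}
\begin{pf}
Subtract from ${\cal Q}(Y)$ the equation for $P$ tested with
$(P_iy_i^2)_i$.
\end{pf}

Our test vectors will be supported away from the axis and from any
Dirichlet boundary. By density and Fatou's lemma, (\ref{gs}) extends to the
form domain with ``$\ge$'' in place of ``$=$'', provided the negative part
of its last term is continuous there. Taking $P=f$ and using
(\ref{harnack}), we obtain
\begin{equation}\label{gsf}
 \int_{\Omega_+}\big(|\nabla\phi|^2+p\phi^2\big)
 =\int_{\Omega_+}f^2|\nabla(\phi/f)|^2
 \qquad(\phi\in H^1,\ \phi/r\in L^2).
\end{equation}

\subsection{The London equation}

\begin{lemma}\label{lem:london}
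Let $m\ge1$, and let $\rho(r,z)$ be even in $z$, with
$0\le\rho\le\min(1,C_0r^{2m})\one$. Then there is an even solution
$\chi=\chi_m[\rho]=r^{-m}-\zeta$ of
\begin{equation}\label{london}
 (-\Delta_m+\rho)\chi=0\qquad(r>0)
\end{equation}
with $0<\chi\le r^{-m}$, $\rho\chi^2\in L^1$ and
$\nabla(\zeta e^{im\theta})\in H^1(\R^3)$. The $C^{1,1/2}(\R^3)$ norm of
$\zeta e^{im\theta}$ is bounded in terms of $m$ and $C_0$.
\end{lemma}
\begin{pf}
Minimize $\int|\nabla(\zeta e^{im\theta})|^2+\rho(r^{-m}-\zeta)^2$ over
real even $\zeta(r,z)$ with $\zeta e^{im\theta}\in\dot H^1(\R^3)\subset
L^6$. The functional is convex and coercive. It is finite at
$\zeta=r^{-m}\phi(r/\sqrt{1+z^2})$, where $\phi$ is smooth, vanishes on
$[0,1]$, and equals $1$ on $[2,\infty)$. The minimizer satisfies
$(-\Delta+\rho)(\zeta e^{im\theta})=\rho r^{-m}e^{im\theta}$, so it is
bounded. Lemma~\ref{lem:mp} gives $\zeta\ge0$ and $\chi\ge0$, and the strong
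maximum principle gives $\chi>0$.

For $r<1$ we have $-\Delta_m\zeta\le C_0/r^2$, so
$\zeta\le\max(1,C_0)$ by lemma~\ref{lem:mp}. The remaining claims follow
because $-\Delta(\zeta e^{im\theta})=\rho\chi e^{im\theta}$ lies in $L^2$
and is bounded by $\max(1,C_0)$.
\end{pf}

Put $R=-(\chi_r+m\chi/r)=\zeta_r+m\zeta/r$ and $Z=\chi_z=-\zeta_z$.
Differentiating (\ref{london}) gives
\begin{equation}\label{RZ}
 (-\Delta_{m-1}+\rho)R=\rho_r\chi,\qquad
 (-\Delta_m+\rho)Z=\chi\mu\ \text{ in }H,
\end{equation}
where, for $\rho=f^2\one$,
\begin{equation}\label{mu}
 \mu=-\rho_z=-2ff_z\one+f^2\delta_{\{z=d\}}\quad\text{ on }H .
\end{equation}
The same equations hold for $m=1$, $\chi=b$, in which case $R=h$ and
$Z=b_z$.

\subsection{Vortex solutions}

Let ${\cal C}_\lambda$ be the set of even solutions $(f,b)$ of (\ref{prof})
with $0\le f\le1$, $0\le b\le n/r$, and $a$ bounded. Let $K_1$ be the
modified Bessel function, so that $(-\Delta_1+1)K_1(r)=0$, and set
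\[
 F(r)=\Big(\frac{r^2}{r^2+\ell^2}\Big)^{n/2},\qquad
 \ell^2=\frac{4n(n+1)}\lambda .
\]

\begin{thm}[Vortex existence]\label{thm:exist}
For $n\ge1$ there is $(f,b)\in{\cal C}_\lambda$ such that $f\ge\tilde f$ and
$b\le\tilde b$ for all $(\tilde f,\tilde b)\in{\cal C}_\lambda$. It defines a
finite-energy solution of (\ref{GL}) with the following properties.
\begin{enumerate}
\item $F\le f<1$, \ $nK_1(r)\le b\le n/r$, \ and $a\le nd$.
\item For $r>0$ we have $f_r>0$ and $h>0$. If also $z>0$, then $f_z\le0$ and
$b_z>0$. In particular $\mu\ge0$.
\item $\nabla_A\psi\in H^1(\Omega)$, $B\in H^1(\R^3)$, and $f/r^n$ is $C^2$ up
to the axis and the faces.
\item $\|\psi\|_{C^{1,1/2}}+\|A\|_{C^{1,1/2}}\le C$ and $f\le Cr^n$, where $C$
is independent of $d$ and locally uniform in $\lambda$.
\item $f$ and $a$ are nondecreasing and right-continuous in $\lambda$, locally
uniformly in space.
\end{enumerate}
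\end{thm}
\begin{pf}
{\em Iteration.} The function $N(t)=\frac\lambda2(3t-t^3)$ increases from $0$
to $\lambda$ on $[0,1]$. Start from $f^0=1$, $b^0=nK_1(r)$, and define
\begin{equation}\label{iter}
 \big(-\Delta+(b^k)^2+\lambda\big)f^{k+1}=N(f^k),\qquad
 b^{k+1}=n\chi_1[(f^{k+1})^2\one],
\end{equation}
with the Neumann condition for $f^{k+1}$. The first equation has a solution
between the subsolution $0$ and the supersolution $1$. It is the only bounded
one, by lemma~\ref{lem:mp}, as long as $b^k\ge nK_1$. That inequality holds at
every step: if $(-\Delta_1+\rho)b=0$ with $0\le\rho\le1$ and $a$ bounded, then
$b-nK_1$ is a bounded supersolution.

Consequently $0\le a^k\le n(1/r-K_1)\le C$. The function
$\psi^{k+1}=f^{k+1}e^{in\theta}$ solves
$(-\Delta_{A^k}+\lambda)\psi^{k+1}=N(f^k)e^{in\theta}$, and $\dv A^k=0$. It is
therefore uniformly bounded in $W^{2,s}_{loc}$ for $s<\infty$, and in
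$C^{1,1/2}$. In particular $f^{k+1}\le Cr$, so lemma~\ref{lem:london} applies
and bounds $A^{k+1}$ in $C^{1,1/2}$.

By lemma~\ref{lem:mp}, $f^{k+1}$ increases with $f^k$ and decreases with $b^k$,
while $b^{k+1}$ decreases with $f^{k+1}$. Hence the sequence $f^k$ decreases and
the sequence $b^k$ increases. Moreover
\[
 \frac{-\Delta_nF}{F}=\frac{2n\ell^2+n^2(r^2+2\ell^2)}{(r^2+\ell^2)^2}
 \le\frac{2n(n+1)}{r^2+\ell^2}\le\frac\lambda2(1-F^2),
\]
so $f^k\ge F$ by induction. The limit $(f,b)$ lies in ${\cal C}_\lambda$, and
$b=n\chi_1[\rho]$ by lemma~\ref{lem:mp}.

If $(\tilde f,\tilde b)\in{\cal C}_{\tilde\lambda}$ with
$\tilde\lambda\le\lambda$, then
$(-\Delta+\tilde b^2+\lambda)\tilde f\le N(\tilde f)$, and induction gives
$\tilde f\le f^k$, $\tilde b\ge b^k$. This proves maximality, and monotonicity
in $\lambda$. As the coupling decreases to $\lambda$, the vortices converge to
an element of ${\cal C}_\lambda$ that dominates $(f,b)$ and hence equals it.
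This proves 5.

{\em Monotonicity in space.} Suppose that $f^k_r\ge0$ and $b^k_r\le0$, and
that $f^k_z\le0$ and $b^k_z\ge0$ for $z>0$. This is true for $k=0$. Then
\begin{align*}
 \big(-\Delta_1+(b^k)^2+\lambda\big)f^{k+1}_r
 &=N'(f^k)f^k_r-2b^kb^k_rf^{k+1}\ge0&&\text{in }\Omega,\\
 \big(-\Delta+(b^k)^2+\lambda\big)f^{k+1}_z
 &=N'(f^k)f^k_z-2b^kb^k_zf^{k+1}\le0&&\text{in }\Omega_+,
\end{align*}
with Neumann and Dirichlet conditions respectively. Lemma~\ref{lem:mp} gives
$f^{k+1}_r\ge0$, and $f^{k+1}_z\le0$ in $\Omega_+$. So the right sides of
(\ref{RZ}) are nonnegative for $\chi=b^{k+1}$. Testing the first equation with
the negative part of $h^{k+1}\in H^1(\R^3)$ gives $h^{k+1}\ge0$, whence
$b^{k+1}_r\le0$. Lemma~\ref{lem:mp} gives $b_z^{k+1}\ge0$ in $H$.

These inequalities pass to the limit, where
\begin{equation}\label{fr}
 (-\Delta_1+p+\lambda f^2)f_r=2bf(h+b/r),\qquad
 f_{rz}=0\ \text{ on }\partial\Omega .
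\end{equation}
The strict inequalities in 1 and 2 follow from the strong maximum principle
and Hopf's lemma, applied to (\ref{prof}), (\ref{fr}) and (\ref{RZ}).

{\em Remaining bounds.} The function $k=(\sqrt{r^2+z^2}-|z|)/r$ satisfies
$0\le k\le1$ and $-\Delta_1k=2\delta_{\{z=0\}}/r$. Since
$-\Delta_1a=\rho b\le n\one/r$, lemma~\ref{lem:mp} gives
\[
 a\le\frac n2\int_{-d}^dk(r,z-t)\,dt\le nd .
\]
Lemma~\ref{lem:london} gives $B\in H^1$ and $bf\in L^2(\Omega)$. Also
$1-f=O(r^{-2})$. By (\ref{prof}) and (\ref{harnack}), $1-f\in H^2$ and
$bf\in H^1$ on $\Omega\cap\{r>1\}$. So the energy is finite and
$\nabla_A\psi\in H^1$.

Finally, $-\Delta_nf=cf$, where $c=2na/r-a^2+\frac\lambda2(1-f^2)$ is H\"older
continuous and bounded by some $M$. On $\{Mr^2<1/2\}$ the function
$r^n(1-Mr^2)$ is a supersolution for $-\Delta_n-M$. Hence $f\le Cr^n$ by
lemma~\ref{lem:mp}. Thus $w=f/r^n$ is a bounded solution of $-\Delta w=cw$ when
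$r$ is read as the radius in $\R^{2n+2}$, and Schauder estimates give
$w\in C^2$.
\end{pf}

\subsection{An estimate on the profiles}

If $\chi$ solves (\ref{london}) with the $\rho$ of the vortex, then by
(\ref{prof})
\begin{equation}\label{fchi}
 (-\Delta_m+p+f^2)(f\chi)=2f_r\Big(R+\frac mr\chi\Big)-2f_zZ,\qquad
 (f\chi)_z=fZ\ \text{ on }\partial\Omega .
\end{equation}

\begin{prop}\label{prop:profile}
If $\lambda\ge1$, then $f_r\le bf$. If $\frac12\le\lambda<1$, then
$f_r\le bf+C(1-\lambda)f$, where $C$ depends only on $n$.
\end{prop}
\begin{pf}
Let $D=bf-f_r$ and $c=r^{-2}+2b/r+2h+f^2$. Then $D\in H^1$, and
$D=O(r^{n+1})$ at the axis. Subtract (\ref{fr}) from (\ref{fchi}) with $m=1$,
$\chi=b$. In $\Omega_+$ this gives
\[
 (-\Delta+p+c)D=(\lambda-1)f^2f_r-2f_zb_z\ge(\lambda-1)f^2f_r ,
\]
with $D_z=0$ at $z=0$ and $D_z=fb_z\ge0$ at $z=d$.

For $\frac12\le\lambda\le1$, the bounds $f_r\le C$ and $F\le f\le1$ imply
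\[
 f^2f_r\le C(r^{-2}+f^2)f\le C(-\Delta+p+c)f .
\]
So in both cases $D+C(1-\lambda)_+f$ is a supersolution. Test with its
negative part and use (\ref{gsf}) and $c>0$. The negative part must vanish.
\end{pf}

\section{The linearized operator}\label{sec:lin}

\subsection{The quadratic form and its symmetry modes}

For $\Phi=(\xi,\alpha)\in X$, the second variation is
\begin{align*}
 Q(\Phi)=\int_\Omega\Big\{&|\nabla_A\xi|^2
 -2\alpha\cdot\im(\bar\xi\nabla_A\psi+\bar\psi\nabla_A\xi)+f^2|\alpha|^2\\
 &+\frac\lambda2(f^2-1)|\xi|^2+\lambda(\re\bar\psi\xi)^2\Big\}
 +\int_{\R^3}|\curl\alpha|^2 .
\end{align*}
It is continuous on $X$. Let
$\Gamma=\{\gamma\in\dot H^1(\R^3;\R):\gamma|_\Omega\in L^2\}$. The gauge and
translation modes are
\[
 G_\gamma=(i\gamma\psi,\nabla\gamma)\quad(\gamma\in\Gamma),\qquad
 T_j=(e_j\cdot\nabla_A\psi,\ B\times e_j)\quad(j=1,2),
\]
and $Z_{sym}$ is their span. Gauge invariance gives $Q(G_\gamma,\cdot)=0$ for
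$\gamma\in C_c^\infty$, and hence for all $\gamma\in\Gamma$. By
theorem~\ref{thm:exist}, the $T_j$ belong to
$X^1=H^1(\Omega;\C)\times H^1(\R^3;\R^3)$.

\subsection{Gauge fixing}

Since $f\ge F$, the space $\Gamma$ is complete in the norm
$\|G_\gamma\|_{L^2}$. So we may subtract from any $\Phi\in X$ its $L^2$
projection on the gauge modes, without changing $Q(\Phi)$. The result satisfies
\begin{equation}\label{gauge}
 \dv\alpha=\one\im(\bar\psi\xi),
\end{equation}
and therefore lies in $X^1$. On $X^1$ define
\[
 \tilde Q(\Phi)=Q(\Phi)+\int_{\R^3}\big(\dv\alpha-\one\im(\bar\psi\xi)\big)^2 .
\]
Thus $Q\le\tilde Q$, with equality under (\ref{gauge}). Integrating the cross
term by parts produces a term on the faces:
\begin{align}
 \tilde Q(\Phi)={}&\int_\Omega\Big\{|\nabla_A\xi|^2
 +\frac\lambda2(f^2-1)|\xi|^2+\lambda(\re\bar\psi\xi)^2+(\im\bar\psi\xi)^2
 -4\alpha\cdot\im(\bar\xi\nabla_A\psi)\Big\}\nonumber\\
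 &-2\int_{\partial\Omega}\im(\bar\psi\xi)\,\alpha\cdot\nu
 +\int_{\R^3}\big(|\nabla\alpha|^2+\rho|\alpha|^2\big).\label{Qt}
\end{align}

\section{Block decomposition}\label{sec:block}

\subsection{The blocks}

Write $\xi=e^{in\theta}(u+iv)$ and
$\alpha=\alpha^re_r+\alpha^\theta e_\theta+\alpha^ze_z$. We call $\Phi$
{\em even} if $u,v,\alpha^r,\alpha^\theta$ are even in $z$ and $\alpha^z$ is odd,
and {\em odd} in the opposite case. Even and odd perturbations are orthogonal
for $Q$, and gauge fixing preserves parity.

For $m\ge1$, associate to a vector $Y=(U,V,R,S,Z)$ of functions of $(r,z)$ the
even perturbation given in $H$ by
\begin{equation}\label{block}
 (u,\alpha^\theta)=(U,S)\cos m\theta,\qquad
 (v,\alpha^r,\alpha^z)=(-V,R,-Z)\sin m\theta .
\end{equation}
Here $U,V$ live on $\Omega_+$, and $R,S,Z$ live on $H$, with $Z=0$ at $z=0$.
Since $\im(\bar\xi\nabla_A\psi)=ubf e_\theta-v\nabla f$, substitution in
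(\ref{Qt}) gives $\tilde Q(\Phi)=Q_m(Y)$, where
\begin{align}
 Q_m(Y)={}&\int_{\Omega_+}\Big\{|\nabla U|^2+|\nabla V|^2
 +\Big(\frac{m^2}{r^2}+p\Big)(U^2+V^2)+\lambda f^2U^2+f^2V^2\Big\}\nonumber\\
 &+\int_H\Big\{|\nabla R|^2+|\nabla S|^2+|\nabla Z|^2
 +\Big(\frac{m^2}{r^2}+\rho\Big)(R^2+S^2+Z^2)+\frac{R^2+S^2}{r^2}\Big\}
 \nonumber\\
 &-4\int_{\Omega_+}\Big\{\frac{mb}rUV+bfUS+f_rVR\Big\}
 -4\int_H\frac m{r^2}RS-2\int\frac{VZ}f\,d\mu .\label{Qm}
\end{align}
(At the axis the integrands are to be added before integrating.) By
theorem~\ref{thm:exist}, every coupling in the last line has the sign required
in lemma~\ref{lem:gs}.

Fourier expansion in $\theta$ decomposes each even $\Phi\in X^1$ into a
$\tilde Q$-orthogonal sum of the following pieces:
\begin{itemize}
\item for each $m\ge1$, a perturbation (\ref{block}), and a second one rotated
through the angle $\pi/2m$;
\item a $\theta$-independent piece $(u,\alpha^\theta)=(U,S)$, on which
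$\tilde Q=2Q_0(U,S)$, where $Q_0(U,S)$ denotes (\ref{Qm}) with $m=0$ and
$V=R=Z=0$;
\item a $\theta$-independent piece $(v,\alpha^r,\alpha^z)$, on which, by
(\ref{gsf}),
\begin{equation}\label{phase}
 \tilde Q\ge Q=\int_\Omega f^2|\nabla(v/f)-\alpha|^2+\int_{\R^3}|\curl\alpha|^2 .
\end{equation}
\end{itemize}

\subsection{Special solutions}\label{sec:special}

The Euler--Lagrange equations of $Q_m$ are
\begin{align}
 (-\Delta_m+p+\lambda f^2)U&=2m(b/r)V+2bfS,\label{eU}\\
 (-\Delta_m+p+f^2)V&=2m(b/r)U+2f_rR-2f_zZ,\label{eV}\\
 (-\Delta_m+r^{-2}+\rho)R&=2mS/r^2+2\,\one f_rV,\label{eR}\\
 (-\Delta_m+r^{-2}+\rho)S&=2mR/r^2+2\,\one bfU,\label{eS}\\
 (-\Delta_m+\rho)Z&=(V/f)\,\mu,\label{eZ}
\end{align}
with $U_z=0$ and $V_z=fZ$ at $z=d$, and Neumann conditions for $U,V,R,S$ at
$z=0$. Given an even solution $\chi$ of (\ref{london}), set
\begin{equation}\label{W}
 W[\chi]=\Big(\frac{f_r\chi}b,\ f\chi,\ R,\ R,\ \chi_z\Big),\qquad
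 R=-\Big(\chi_r+\frac mr\chi\Big).
\end{equation}
By (\ref{RZ}) and (\ref{fchi}), $W[\chi]$ satisfies
(\ref{eV})--(\ref{eZ}) and their boundary conditions. For $m=1$ and $\chi=b$ it
also satisfies (\ref{eU}) and its boundary condition, by (\ref{fr}). The vector
\[
 T=W[b]=(f_r,\ bf,\ h,\ h,\ b_z)
\]
corresponds under (\ref{block}) to $T_1$, and its rotation through $\pi/2$ to
$T_2$. All five of its components are positive for $r,z>0$.

\section{Stability of the fundamental vortices}\label{sec:stab}

In this section $n=1$.

\subsection{The blocks $m\ge1$}

\begin{prop}\label{prop:m}
$Q_1\ge0$, and $Q_1$ vanishes exactly on the multiples of $T$. For $m\ge2$,
$Q_m(Y)\ge(m-1)^2\int|Y|^2/r^2$.
\end{prop}
\begin{pf}
The vector $T$ lies in the form domain and solves (\ref{eU})--(\ref{eZ}), so
$Q_1(T)=0$. Lemma~\ref{lem:gs} with $P=T$ and $\sigma=0$ gives $Q_1\ge0$. If
$Q_1(Y)=0$, every ratio $Y_i/T_i$ is constant. The constants agree, because the
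couplings $UV$, $US$, $VR$ and $VZ$ are nonzero.

For $m\ge2$, vectors in the domain of $Q_m$ satisfy $Y/r\in L^2$. So they lie in
the domain of $Q_1$, and
\[
 Q_m(Y)-Q_1(Y)=(m-1)\int\frac{(m+1)|Y|^2-4rb\,UV-4RS}{r^2},
\]
where $U,V$ are extended by zero. Since $0<rb\le1$, the numerator is at least
$(m-1)|Y|^2$.
\end{pf}

\subsection{Non-negativity of $Q_0$}

On the domain of $Q_0$ we have $U/r,\ S/r\in L^2$.

\begin{prop}\label{prop:zero}
$Q_0\ge0$ for every $\lambda$. Its null space is either trivial or spanned by a
pair $(U^0,S^0)$ which is positive off the axis. For each $d$, it is trivial for
almost every $\lambda$.
\end{prop}
\begin{pf}
Let $(\hat f,\hat b)$ be the vortex with coupling $\lambda+1/j$, and put
$\hat c=b^2+\frac\lambda2(\hat f^2+\hat ff+f^2-1)$. Subtracting the equations
(\ref{prof}) for the two vortices gives
\begin{align*}
 (-\Delta+\hat c)(\hat f-f)
 &=(b+\hat b)\hat f\,(b-\hat b)+\frac1{2j}(1-\hat f^2)\hat f,\\
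 (-\Delta_1+\rho)(b-\hat b)&=\one(f+\hat f)\hat b\,(\hat f-f).
\end{align*}
Both differences are nonnegative, and hence positive off the axis. Apply the
scalar case of lemma~\ref{lem:gs} to each equation and add. For test functions
$U,S$, the arithmetic-geometric mean inequality then yields
\begin{multline*}
 \int_{\Omega_+}\big(|\nabla U|^2+\hat cU^2\big)
 +\int_H\big(|\nabla S|^2+(r^{-2}+\rho)S^2\big)\\
 \ge\int_{\Omega_+}\Big\{2\sqrt{(b+\hat b)(f+\hat f)\hat b\hat f}\ |US|
 +\frac{(1-\hat f^2)\hat f}{2j(\hat f-f)}\,U^2\Big\}.
\end{multline*}
Let $j\to\infty$. Right-continuity in $\lambda$ and Fatou's lemma give
\begin{equation}\label{dini}
 Q_0(U,S)\ge\int_{\Omega_+}\frac{(1-f^2)f}{2\dot f}\,U^2\ge0,\qquad
 \dot f=\limsup_{j\to\infty}j(\hat f-f)\in[0,\infty].
\end{equation}
This extends to the form domain by density.

At each point, $f$ is monotone in $\lambda$. By the theorems of Lebesgue and
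Fubini, for almost every $\lambda$ the function $\dot f$ is finite almost
everywhere. For such $\lambda$, a null vector has $U=0$ by (\ref{dini}), and then
$S=0$ by (\ref{Qm}).

For arbitrary $\lambda$, let $(U,S)\ne0$ be a null vector. Then $(|U|,|S|)$ is
also null, and $US\ge0$. The strong maximum principle and Hopf's lemma, applied
to (\ref{eU}) and (\ref{eS}), show that $|U|,|S|>0$ off the axis. So every
nonzero null vector has one strict sign, and the null space has dimension at
most one.
\end{pf}

\subsection{Positivity of $Q_0$ for $\lambda\ge1$}

We add two lower bounds, one effective in the core and the other outside it.

\begin{prop}\label{prop:typeII}
If $\lambda\ge1$, the null space of $Q_0$ is trivial.
\end{prop}
\begin{pf}
Put $q=rb$ and $s=r^2f^2$. Apply lemma~\ref{lem:gs} to $Q_0$ with $P=(f_r,h)$.
By (\ref{fr}) and (\ref{RZ}), the sources $\sigma_i$ have densities
$(2qbf-f_r)/r^2$ and $h/r^2$. Proposition~\ref{prop:profile} gives $bf\ge f_r$,
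so
\begin{equation}\label{rep1}
 Q_0(U,S)\ge\int_{\Omega_+}\frac{(2q-1)U^2+S^2}{r^2}.
\end{equation}
On the other hand, (\ref{gsf}) and $\lambda\ge1$ give
\begin{equation}\label{rep2}
 Q_0(U,S)\ge\int_{\Omega_+}\frac{sU^2-4q\sqrt s\,US+(1+s)S^2}{r^2}
 +\int_H|\nabla S|^2 .
\end{equation}
The sum of the two numerators is nonnegative if
\begin{equation}\label{elem}
 (2q-1+s)(2+s)\ge4q^2s .
\end{equation}
By theorem~\ref{thm:exist}, $rK_1(r)\le q\le1$ and $s\ge r^4/(r^2+8)$. The
appendix shows that these bounds imply (\ref{elem}). Therefore
$2Q_0(U,S)\ge\int_H|\nabla S|^2$. A null vector thus has $S=0$, and then $U=0$
by (\ref{rep2}).
\end{pf}

\subsection{Completion of the proof of theorem~\ref{thm:stab}}

First let $\Phi\in X$ be even. After subtracting a gauge mode we have
$\Phi\in X^1$ and $Q(\Phi)=\tilde Q(\Phi)$. This is nonnegative by
propositions~\ref{prop:m} and \ref{prop:zero} and by (\ref{phase}).

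If the right side of (\ref{phase}) vanishes, then $\alpha=\nabla\gamma$ with
$\gamma\in\dot H^1$, and $v/f-\gamma$ is constant in $\Omega$. The constant is
zero, since $v\in L^2$ and $\gamma\in L^6$. So this piece is a gauge mode. It
follows that the even null vectors of $Q$ are the vectors
\begin{equation}\label{null}
 G_\gamma+c_1T_1+c_2T_2+c_0(U^0e^{i\theta},S^0e_\theta)
\end{equation}
with $\gamma$ even, where the last term is present only if $Q_0$ has a null
vector. (They are indeed null, because $0\le Q\le\tilde Q$.)

Now let $\Phi$ be odd, and let $\Phi^e$ be the even perturbation that equals
$\Phi$ in $H$. Even reflection matches the traces of $\xi$ and of the tangential
part of $\alpha$ at $z=0$. Hence $\Phi^e\in X$, and $Q(\Phi)=Q(\Phi^e)\ge0$. This
proves part 1.

If $Q(\Phi)=0$, then $\Phi^e$ has the form (\ref{null}), and $\xi=0$ at $z=0$. On
that plane the real part of $e^{-i\theta}\xi$ is
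$f_r(c_1\cos\theta+c_2\sin\theta)+c_0U^0$, so all the $c_i$ vanish. Then
$\gamma=0$ at $z=0$, and $\Phi$ is the gauge mode of
$\gamma\,{\rm sign}(z)\in\Gamma$. Part 2 now follows from
propositions~\ref{prop:zero} and \ref{prop:typeII}. \hfill$\Box$

\section{The instability proof for $|n|\ge2$}\label{sec:inst}

Fix $2\le m\le n$. It suffices to find a negative value of $Q_m$ for each such
$m$. The resulting perturbations and their rotations are then $2(n-1)$ mutually
$\tilde Q$-orthogonal negative directions, and $Q\le\tilde Q$.

\subsection{The test functions}

Since $f\le Cr^n$, we may set $\chi=\chi_m[\rho]$. Let
\[
 g=\chi/b,\qquad W=W[\chi]=(U,V,R,R,Z),\qquad U=f_rg,\quad V=f\chi .
\]
For $r>1$, $Cb-\chi$ is a supersolution for $-\Delta_1+\rho$. Since $b\ge nK_1$,
lemma~\ref{lem:mp} gives $\chi\le Cb$ there. Together with
lemma~\ref{lem:london} and (\ref{harnack}), this yields
\begin{equation}\label{bounds}
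 g\le C(1+r^{1-m}),\qquad |\nabla g|\le C(1+r^{-m}),\qquad
 V+|R|+|Z|\le C(1+r)^{-m}.
\end{equation}
The constants are independent of $d$ and locally uniform in $\lambda$.

Near the axis, $f/r^n$ is positive and $C^2$, while $rb=n-ra$ and
$r^m\chi=1-r^m\zeta$. Hence $r^{m-n}U$ and $r^{m-n}V$ are Lipschitz there, and
\begin{equation}\label{axis}
 \frac UV=1+O(r^2),\qquad \frac{rf_{rr}}{f_r}=n-1+O(r),\qquad
 \frac{rg_r}g=1-m+O(r).
\end{equation}
The perturbation associated with $W$ has
\[
 \xi=\tfrac12(U+V)e^{i(n-m)\theta}+\tfrac12(U-V)e^{i(n+m)\theta}.
\]
This is Lipschitz near the axis, and it lies in $H^1(\Omega)$ by (\ref{bounds})
and theorem~\ref{thm:exist}. The Cartesian components of $\alpha$ are linear
combinations of the first derivatives of $\zeta\cos m\theta$ and
$\zeta\sin m\theta$, so $\alpha\in H^1(\R^3)$. Thus $W$ is in the domain of $Q_m$.

To localize $W$ near the face of the film, let $0\le\epsilon\le1$ and
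\[
 \eta(z)=e^{-\epsilon(d-z)}\ \ (0\le z\le d),\qquad \eta(z)=1\ \ (z\ge d).
\]

\subsection{The main inequality}

\begin{prop}\label{prop:main}
For all $\lambda,d>0$,
\begin{align}
 Q_m(\eta W)\le{}&\int_{\Omega_+}(f_r^2-b^2f^2)
 \Big(|\nabla(\eta g)|^2+\frac{m^2-1}{r^2}\eta^2g^2\Big)\nonumber\\
 &+2\int_{\Omega_+}\eta_z^2\,(V^2+R^2+Z^2)
 -(m^2-1)\int_H\frac{\eta^2Z^2}{r^2}.\label{main}
\end{align}
\end{prop}
\begin{pf}
We start from the localization formula
\begin{equation}\label{ims}
 Q_m(\eta W)=Q_m(W,\eta^2W)+\int_{\Omega_+}\eta_z^2\,(U^2+V^2+2R^2+Z^2).
\end{equation}

{\em Step 1: an identity.} Put
${\cal G}=\nabla g\cdot\nabla(\eta^2g)+(m^2-1)\eta^2g^2/r^2$. We claim that
\begin{equation}\label{ident}
 Q_m(W,\eta^2W)=\int_{\Omega_+}(f_r^2-b^2f^2)\,{\cal G}
 +\int\eta^2\Big(\chi Z-\frac{b_z}b\chi^2\Big)d\mu .
\end{equation}
The last three components of $\eta^2W$ contribute nothing to the left side,
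because (\ref{eR})--(\ref{eZ}) hold weakly across the axis. Neither does the
second, by (\ref{eV}), since $V$ and $\nabla V$ are bounded at the axis and square
integrable. What remains is the limit, as $\delta\to0$, of
\[
 I_\delta=\int_{\Omega_+\cap\{r>\delta\}}\Big\{\nabla U\cdot\nabla(\eta^2U)
 +\eta^2U\Big[\Big(\frac{m^2}{r^2}+p+\lambda f^2\Big)U-\frac{2mb}rV-2bfR\Big]\Big\}.
\]
We have
\begin{gather*}
 \nabla U\cdot\nabla(\eta^2U)
 =\nabla f_r\cdot\nabla(\eta^2f_rg^2)+f_r^2\,\nabla g\cdot\nabla(\eta^2g),\\
 R=hg-bg_r-(m-1)bg/r .
\end{gather*}
Integrating by parts and using (\ref{fr}), we get
\[
 I_\delta=\int_{\Omega_+\cap\{r>\delta\}}
 \big(f_r^2{\cal G}+2\eta^2b^2ff_r\,gg_r\big)
 -\int_{\Omega_+\cap\{r=\delta\}}\eta^2f_rf_{rr}g^2 .
\]
The equations for $b$ and $\chi$ imply $\dv(b^2\nabla g)=(m^2-1)b^2g/r^2$, and so
$\dv(\eta^2b^2g\nabla g)=b^2{\cal G}$. Multiply this by $f^2$ and integrate. In
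view of (\ref{mu}), the result turns the last formula into
\[
 I_\delta=\int_{\Omega_+\cap\{r>\delta\}}(f_r^2-b^2f^2){\cal G}
 +\int_{r>\delta}\eta^2b^2gg_z\,d\mu
 -\int_{\Omega_+\cap\{r=\delta\}}\eta^2\big(f_rf_{rr}g^2+f^2b^2gg_r\big).
\]
There are no boundary terms at infinity, because their integrands are integrable
over $\Omega_+\cap\{r>1\}$. By (\ref{axis}), the last integral is
\[
 2\pi(n-m)\int_0^d\eta^2V^2(\delta,z)\,dz+o(1).
\]
It tends to zero, since $V=O(r^{n-m})$. As $b^2gg_z=\chi Z-\chi^2b_z/b$, this
proves (\ref{ident}). The $\mu$-integrals converge separately, because $b_z/b$ and
$f_z/f$ are bounded and $V,Z$ obey (\ref{bounds}).

{\em Step 2: the sign of the stray field term.} Test the second equation in
(\ref{RZ}) with $\eta^2Z$:
\[
 \int\eta^2\chi Z\,d\mu+\int_H\eta_z^2Z^2
 =\int_H\Big\{|\nabla(\eta Z)|^2+\Big(\frac{m^2}{r^2}+\rho\Big)\eta^2Z^2\Big\}.
\]
The function $b_z$ is positive in $H$ and solves $(-\Delta_1+\rho)b_z=b\mu$. By
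lemma~\ref{lem:gs}, the right side is therefore at least
\[
 \int\eta^2\frac b{b_z}Z^2\,d\mu+(m^2-1)\int_H\frac{\eta^2Z^2}{r^2}.
\]
Now $\mu\ge0$ and $(b/b_z)Z^2\ge2\chi Z-(b_z/b)\chi^2$. Hence
\begin{equation}\label{stray}
 \int\eta^2\Big(\chi Z-\frac{b_z}b\chi^2\Big)d\mu
 \le\int_H\eta_z^2Z^2-(m^2-1)\int_H\frac{\eta^2Z^2}{r^2}.
\end{equation}
Finally, $\nabla g\cdot\nabla(\eta^2g)=|\nabla(\eta g)|^2-\eta_z^2g^2$ and
$(f_r^2-b^2f^2)g^2=U^2-V^2$. So (\ref{ims}), (\ref{ident}) and (\ref{stray})
combine to give (\ref{main}).
\end{pf}

\subsection{Thin films}

As $d\to0$ the vortex approaches a non-magnetic planar vortex. The instability of
the latter is known \cite{OS}, and it also follows from step 1 above.

\begin{prop}\label{prop:thin}
For each compact interval $J\subset(0,\infty)$ there is $d_0\in(0,1]$ such that
the index is at least $2(n-1)$ whenever $\lambda\in J$ and $d\le d_0$.
\end{prop}
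\begin{pf}
Suppose the conclusion fails along a sequence $d_j\to0$, $\lambda_j\to\lambda\in J$.
By theorem~\ref{thm:exist}, $A_j\to0$ uniformly. A subsequence of the reflected
functions $\psi_j$ converges locally uniformly to a $z$-independent function
$\psi=f(r)e^{in\theta}$, with
\[
 F\le f\le1,\qquad f_r\ge0,\qquad -\Delta_nf=\tfrac\lambda2(1-f^2)f .
\]
Since $(r^{2n+1}(f/r^n)_r)_r=r^{n+1}\Delta_nf$, we have $f_r<nf/r$.

For $\xi\in H^1(\R^2)$, the numbers $Q(\xi,0)/2d_j$ converge to
\[
 Q^\infty(\xi)=\int_{\R^2}\Big\{|\nabla\xi|^2+\frac\lambda2(f^2-1)|\xi|^2
 +\lambda(\re\bar\psi\xi)^2\Big\}.
\]
Take $b=n/r$, $\chi=r^{-m}$, and form $g$, $U$, $V$ and $\xi\in H^1(\R^2)$ as
before. Now $h=R=Z=0$, equation (\ref{fr}) holds, and
$(-\Delta_m+p)V=2m(b/r)U$. The computation of step 1, with $\eta=1$ and no
$z$-dependence, gives
\[
 Q^\infty(\xi)=\frac12\int_{\R^2}(f_r^2-b^2f^2)
 \Big(g_r^2+\frac{m^2-1}{r^2}g^2\Big)<0 .
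\]
Letting $m=2,\dots,n$ and rotating, we find a fixed space of dimension $2(n-1)$ on
which $Q^\infty$ is negative definite. So is $Q$ for large $j$, which is a
contradiction.
\end{pf}

\subsection{Completion of the proof of theorem~\ref{thm:inst}}

Part 2 is contained in proposition~\ref{prop:thin}.

If $\lambda\ge1$, take $\epsilon=0$ in (\ref{main}). The first term is nonpositive
by proposition~\ref{prop:profile}, and the second vanishes. The third is negative,
because $\chi\mu\ne0$ in (\ref{RZ}) forces $Z\not\equiv0$. Hence $Q_m(W)<0$ for
every $d$.

It remains to treat $\lambda$ slightly below $1$. Let $d_0$ be given by
proposition~\ref{prop:thin} for $J=[\frac12,1]$, and assume $d\ge d_0$,
$\frac12\le\lambda<1$ and $\epsilon>0$. We estimate the three terms of (\ref{main}),
with constants that depend only on $n$. Note that
$\int_0^d\eta^2dz\le1/(2\epsilon)$.

By proposition~\ref{prop:profile}, $f_r^2-b^2f^2\le C(1-\lambda)ff_r$. For $r\le1$
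we have $ff_r\le Cr^{2n-1}$ by (\ref{harnack}). For each $z$ we also have
\[
 \int_1^\infty f_r\,r\,dr\le1+\int_1^\infty(1-F)\,dr\le C .
\]
Thus $\int_0^\infty ff_r(1+r^{-2m})\,r\,dr\le C$. By (\ref{bounds}), the first term
of (\ref{main}) is at most $C(1-\lambda)/\epsilon$, and the second is at most
$C\epsilon$.

For the third term, note that $\chi\ge r^{-m}-C\ge1$ at a fixed small radius. By
(\ref{harnack}), $\chi\ge c>0$ for $1\le r\le2$. Fix a smooth function
$\phi(r,z-d)\ge0$, supported in $\{1<r<2,\ |z-d|<d_0\}$ and not identically zero at
$z=d$. By (\ref{RZ}), (\ref{mu}) and $f\ge F$,
\[
 \int_HZ\,(-\Delta_m+\rho)\phi=\int\chi\phi\,d\mu
 \ge\int_{\{z=d\}}f^2\chi\phi\ge c .
\]
So the $L^2$ norm of $Z$ on the support of $\phi$ is bounded below. On that set
$\eta\ge e^{-1}$, and therefore the third term is at most $-c$.

Choosing $\epsilon=\sqrt{1-\lambda}$, we arrive at
\[
 Q_m(\eta W)\le C\sqrt{1-\lambda}-c .
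\]
This is negative for $2\le m\le n$ and all $d\ge d_0$, once $\lambda$ exceeds some
$\lambda_n\in[\frac12,1)$. \hfill$\Box$

\section{Appendix: an elementary inequality}

\begin{lemma}
If $r>0$, $rK_1(r)\le q\le1$ and $s\ge s_0(r)=r^4/(r^2+8)$, then (\ref{elem}) holds.
\end{lemma}
\begin{pf}
With $t=2q-1$, the claim reads $s^2+(1-2qt)s+2t\ge0$.

If $0\le t\le1$, the left side is at least $s^2+(1-2t)s+2t$. This is affine in $t$
and nonnegative at $t=0$ and $t=1$.

If $t<0$, it suffices to show that $s^2+s+4q\ge2$. The integral representation of
$K_1$ and Minkowski's inequality give
\[
 rK_1(r)=e^{-r}\int_0^\infty\sqrt{\tau^2+2r\tau}\;e^{-\tau}d\tau
 \ \ge\ e^{-r}\sqrt{1+\pi r/2}=:\omega(r).
\]
The function $\omega$ decreases and $s_0$ increases. Evaluating them at the
endpoints of the following intervals gives these lower bounds:
\[
\begin{array}{c|ccccc}
 r&(0,1.2]&[1.2,1.4]&[1.4,1.6]&[1.6,2]&[2,\infty)\\ \hline
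 4\omega&2.04&1.76&1.51&1.10&0\\
 s_0^2+s_0&0&0.26&0.53&1.00&3
\end{array}
\]
Each column has sum greater than $2$.
\end{pf}

\end{document}
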